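\documentclass[oneside,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\A{\mathbb{A}}
\def\B{\mathbb{B}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\VV{\mathbb{V}}
\def\LL{\mathbb{L}}
\def\KK{\mathbb{K}}
\def\n{\mathfrak{n}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cA{\mathcal{A}}
\def\ep{\varepsilon}
\def\vp{\varphi}
\def\ol{\overline}
\def\one{\mathbf{1}}
\def\U{\mathrm{U}}
\def\SU{\mathrm{SU}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Theta lifts to congruence ball quotients]
{Theta lifts to congruence ball quotients and a conjecture of Marshall and Shin}
\author{Claude}
\date{Autonomous unpublished manuscript}
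\maketitle

{\footnotesize{\bf Abstract.-}
Let $X(\n)$ be the principal congruence cover of level $\n$ of a compact ball
quotient of dimension $n\ge2$ attached to a Hermitian form, and let $N$ be the norm
of $\n$. Marshall and Shin conjectured that the exponent in their bound
$b_p(X(\n))\ll N^{(n+1)p+\ep}$ is sharp for every $p<n$. We prove this by showing
that wedge products of theta lifts from $\U(1)$ span a space of holomorphic $p$-forms
of dimension $\gg N^{(n+1)p-\ep}$. We also prove that the rescaled Albanese metrics
of the $X(\n)$ converge to the complex hyperbolic metric, with error
$O(N^{-n+\ep})$. This extends Kazhdan's theorem on canonical metrics to a degree in
which the $L^2$-Betti number vanishes.}

\section{Introduction}
Let $E$ be a CM field whose maximal totally real subfield $F$ has degree $d\ge2$.
Let $V$ be a Hermitian space over $E$ of dimension $m=n+1\ge3$ which has signature
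$(n,1)$ at one real place $v_0$ of $F$ and is definite at the others. Put
$G=\SU(V)$, and fix an $\cO_E$-lattice $L\subset V$ which is self-dual at the places
of $F$ split in $E$. For a non-zero ideal $\n$ of $\cO_F$, whose norm we always
denote by $N$, the group
$$\Gamma(\n)=\{\gamma\in G(F)\mid(\gamma-1)L\subset\n L\}$$
acts on the unit ball $\B\subset\mathbb{C}^n$ with compact quotient $X(\n)$. We
discard the finitely many $\n$ for which $\Gamma(\n)$ has torsion, so that $X(\n)$ is
a smooth projective variety.

For $p<n$ the Betti number $b_p(X(\n))$ grows more slowly than the volume \cite{DW}.
Assuming the endoscopic classification for unitary groups, Marshall and Shin
\cite{MS} proved that
\begin{equation}\label{eq:MS}
b_p(X(\n))\ll_\ep N^{(n+1)p+\ep}\qquad(p<n)
\end{equation}
when the level varies only at split primes. They conjectured that the exponent is
sharp in all degrees. Our first result proves their conjecture for the varieties
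$X(\n)$.

\begin{theorem}\label{thm:wedge}
There is an ideal $\n_0$ such that, for every $\n$ divisible by $\n_0$ and every
$1\le p\le n$, the image of the wedge product
$$\textstyle\bigwedge^pH^{1,0}(X(\n))\longrightarrow H^{p,0}(X(\n))$$
has dimension $\gg_\ep N^{(n+1)p-\ep}$. In particular the exponent in \eqref{eq:MS}
is sharp for every $p<n$.
\end{theorem}

To control wedge products one has to know how the one-forms are distributed on
$X(\n)$, and this leads to our second result. Let $\Omega(\n)$ be the space of
holomorphic one-forms on $X(\n)$ and let $q(\n)$ be its dimension. The kernel
$$\kappa_\B(z,w)=-\partial_z\ol\partial_w\log(1-\langle z,w\rangle)$$
restricts on the diagonal to the complex hyperbolic metric, with sectional curvatures
in $[-4,-1]$. We give $\Omega(\n)$ the inner product defined by this metric and the
invariant probability measure on $X(\n)$, and put
$$\kappa_\n(z,w)=\sum_\alpha\alpha(z)\otimes\ol{\alpha(w)},$$
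where $\alpha$ runs over an orthonormal basis. Then $\kappa_\n(z,z)$ is the Albanese
metric, that is, the pull-back of the natural flat metric of the Albanese variety.

\begin{theorem}\label{thm:kernel}
For all $\n$ with $q(\n)\ne0$ we have $q(\n)\asymp N^{n+1}$ and
$$\frac{n}{q(\n)}\,\kappa_\n(z,w)=\kappa_\B(z,w)+O_\ep(N^{-n+\ep}),$$
uniformly on compact subsets of $\B\times\B$.
\end{theorem}

\begin{cor}\label{cor:curv}
Let $\eta>0$. For all but finitely many $\n$ with $q(\n)\ne0$, the Albanese map of
$X(\n)$ is an immersion, and the metric $\frac{n}{q(\n)}\kappa_\n(z,z)$ has all its
sectional curvatures in $[-4-\eta,-1+\eta]$.
\end{cor}

The proofs run as follows. The one-forms are theta lifts of characters of $\U(1)$,
as in Kazhdan \cite{K77}. We sum over an orthonormal basis of the Schwartz functions
of level $\n$, and the doubling method turns this sum into a theta series on
$\U(1,1)$. A local computation shows that, as $\n$ varies, only translates of a fixed
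bounded family of theta series occur. Their Eisenstein parts give $\kappa_\B$ and the
remainders are small, whence Theorem \ref{thm:kernel}. The same estimate bounds from
below the trace of the Gram matrix of the wedge products. The trace of its square is
a moment of a theta sum, which we bound by counting isotropic subspaces of
$V\oplus V$. A comparison of the two traces gives Theorem \ref{thm:wedge}.

Let us compare these statements with what was known. For $n=2$ the growth of $b_1$
was determined by Marshall \cite{M}. Dalal and Gerbelli-Gauthier \cite{DG} showed, by
means of the endoscopic classification, that \eqref{eq:MS} is sharp when
$p\equiv n\bmod2$. Theta lifts were used to count cohomology in $p$-adic towers by
Cossutta and Marshall \cite{CM}. Cup products of one-forms were studied by Clozel
\cite{C}, by Bergeron, Millson and Moeglin \cite{BMM} and by Stover \cite{S}; in these
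works one passes to an unspecified cover. Llosa Isenrich and Py \cite{LP} showed that
the Albanese map of a suitable cover is an immersion.

For Riemann surfaces, the convergence of the canonical metrics in a tower to the
hyperbolic metric is a theorem of Kazhdan \cite{K75}. Its generalizations (see
\cite{BSW}, \cite{YY} and the references there) identify the limit with the kernel of
the $L^2$-harmonic forms on the limiting cover. For $n\ge2$ the ball has no non-zero
$L^2$-harmonic one-forms. These results therefore say only that $\kappa_\n$ is small
compared with the volume, and they do not determine the limit of $\kappa_\n/q(\n)$.

\begin{remark}
(i) The proof of Theorem \ref{thm:wedge} uses no trace formula. Theorem
\ref{thm:kernel} needs the fact that all holomorphic one-forms are theta lifts, which
we quote from \cite{BMM} and \cite{Liu}, and which rests on the theory of endoscopy.

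\noindent
(ii) We use the hypothesis $d\ge2$ in Lemmas \ref{lem:SW} and \ref{lem:adapted}.
Non-compact ball quotients are not treated here.
\end{remark}

Section 2 collects what we need about the Weil representation, and Section 3 contains
the local computation. We prove Theorem \ref{thm:kernel} in Section 4 and Theorem
\ref{thm:wedge} in Section 5. In Section 6 we show that the convergence in Theorem
\ref{thm:kernel} can fail for non-congruence covers.

\section{The Weil representation and its symbols.}
Let $\A$ be the ring of adeles of $F$, let $T$ be the center of $\U(V)$, and let
$T^c$ be the maximal compact subgroup of $T(\A_f)$. The compact quotients
$[G]=G(F)\backslash G(\A)$ and $[T]$ carry their probability measures. For $\lambda$
in $E_v^\times$ or $\A_E^\times$ we write $|\lambda|$ for the normalized absolute
value of $\lambda\ol\lambda$ in $F_v^\times$ or $\A^\times$. Fix a non-trivial
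character $\psi$ of $F\backslash\A$ and $\delta\in E^\times$ with
$\ol\delta=-\delta$, and put
$$Q(x)=(x,x),\qquad[x,y]=\tr_{E/F}(\delta(x,y)).$$

For $a\in F^\times$ let $S=S_a=\otimes_vS_v$ be the space of smooth vectors of the
Heisenberg representation $\rho$ of $V(\A)$ with
$$\rho(x)\rho(y)=\psi(a[x,y]/2)\rho(x+y).$$
We fix, independently of $a$, a unitary character of $E^\times\backslash\A_E^\times$
which extends the quadratic character of $E/F$. It determines a Weil representation
$\omega$ of $\U(V)(\A)$ on $S$ with $\omega(g)\rho(x)\omega(g)^{-1}=\rho(gx)$; see
\cite{GR} and \cite{HKS}. Multiplying $a$ by a norm $\lambda\ol\lambda$ amounts to
replacing $\rho(x)$ by $\rho(\lambda x)$. The theta functional $\Theta$ on $S$ is
invariant under $\U(V)(F)$, and Poisson summation gives
\begin{equation}\label{eq:poisson}
\Theta(\vp)\ol{\Theta(\vp')}=\sum_{x\in V(F)}\langle\rho(x)\vp,\vp'\rangle.
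\end{equation}

By an operator we mean a finite sum $A=\sum\langle\,\cdot\,,\vp_i'\rangle\vp_i$ with
$\vp_i,\vp_i'\in S$. Its \emph{symbol} is the Schwartz function
$\Phi_A(x)=\tr(\rho(x)A)$, and we use the same terms locally. The $L^2$-norm of
$\Phi_A$ for the self-dual measure is the Hilbert--Schmidt norm of $A$. We put
$$\Theta(A)=\sum_i\Theta(\vp_i)\ol{\Theta(\vp'_i)}=\sum_{x\in V(F)}\Phi_A(x).$$

Let $H$ be the quasi-split group $\U(1,1)$, with Borel subgroup $B$, and let $\sigma$
be its Weil representation on $\cS(V(\A))$. Up to scalars of modulus one, $B(\A)$
acts by the operators
$$\sigma(b,\lambda)\Phi(x)=\psi(bQ(x))|\lambda|^{m/2}\Phi(\lambda x)
\qquad(b\in\A,\ \lambda\in\A_E^\times).$$
Since $m>2$, the Siegel Eisenstein series
$$\cE(\Phi)=\sum_{h\in B(F)\backslash H(F)}\sigma(h)\Phi(0)
=\Phi(0)+\sum_{b\in F}\int_{V(\A)}\Phi(x)\psi(bQ(x))\,dx$$
converges absolutely. Neither $\sigma$ nor $\cE$ depends on $a$. By the doubling
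construction (\cite{Li}, \cite{HKS}), for $\gamma\in T(F)$ the map
$\Phi_A\mapsto\Phi_{\omega(\gamma)A}$ is the action of an element of $H(F)$, and these
elements form a set of representatives of $B(F)\backslash H(F)$. Hence
\begin{equation}\label{eq:eis}
\cE(\Phi_A)=\sum_{\gamma\in T(F)}\tr(\omega(\gamma)A),\qquad
|\tr(\omega(\gamma)A)|\le\|\Phi_A\|_{L^1}\quad(\gamma\ne1).
\end{equation}

\begin{lemma}\label{lem:SW}
For $1\le p\le n$ the functional
$I(\Phi)=\int_{[G]}\sum_{x\in V(F)^p}\Phi(g^{-1}x)\,dg$ on $\cS(V(\A)^p)$ is
invariant under $\U(V)(\A)$. For $p=1$ it equals $\cE$.
\end{lemma}
\begin{proof}
After unfolding, $I$ is a weighted sum of orbital integrals over
$G_x(\A)\backslash G(\A)$ with $x\in V(F)^p$. Since $V$ is anisotropic and $p<m$, the
space $x^\perp$ is non-degenerate and non-zero. So
$\U(V)(\A)=\U(x^\perp)(\A)G(\A)$. The group $\U(x^\perp)(\A)$ fixes $x$ and preserves
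the Haar measures of $G(\A)$ and $G_x(\A)$ under conjugation. Thus each orbital
integral is invariant. It follows that $I$ is also the theta integral over
$[\U(V)]$, and the last assertion is the Siegel--Weil formula in the convergent range
\cite{W}.
\end{proof}

We call a subset of $\cS(V(\A))$ \emph{bounded} if its elements are of the form
$\sum\Phi_{\infty,i}\otimes\Phi_{f,i}$, with finitely many fixed $\Phi_{f,i}$ and with
the $\Phi_{\infty,i}$ in a bounded subset of the archimedean Schwartz space. Put
$$\Delta(\Phi)=\sum_{x\in V(F)}\Phi(x)-\cE(\Phi).$$

\begin{lemma}\label{lem:Delta}
For $\Phi$ in a bounded set and all $b,\lambda$, we have
$\Delta(\sigma(b,\lambda)\Phi)\ll\min(1,|\lambda|^{1-m/2})$.
\end{lemma}
\begin{proof}
We regard a real number $y>0$ as an idele of $E$, placed diagonally at the
archimedean places, and as an element of the Levi subgroup of $B(\A)$. Then
$|y|=y^{2d}$. By reduction theory there is a compact set $C$ such that every element
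of $H(\A)$ lies in $H(F)yC$ for some $y\ge1$. For the element $(b,\lambda)$ with
$|\lambda|\ge1$ we can take $|y|=|\lambda|$. The functional $\Delta$ is
$H(F)$-invariant, and $\sigma(C)$ takes bounded sets to bounded sets. So it suffices
to show that $\Delta(\sigma(0,y)\Phi)\ll y^{d(2-m)}$ for $y\ge1$. We have
$$\Delta(\sigma(0,y)\Phi)=y^{dm}\sum_{x\ne0}\Phi(yx)
-y^{-dm}\sum_{b\in F}\int\Phi(x)\psi(y^{-2}bQ(x))\,dx.$$
The first term decreases rapidly. Put $\beta(b)=\prod_v\max(1,|b|_v)$. By the Iwasawa
decomposition in $H(\A)$, the integral is $\ll\beta(y^{-2}b)^{-m}$. This quantity
changes by a bounded factor when $b$ is translated by a fixed compact subset of $\A$.
Hence the sum over $b$ is
$\ll\int_\A\beta(y^{-2}b)^{-m}db=y^{2d}\int_\A\beta(b)^{-m}db$, and the last integral
is finite because $m>2$.
\end{proof}

\section{Vectors fixed by principal congruence subgroups.}
Let $\Sigma$ be the set of finite places of $F$ which divide $2m$, or at which $E/F$
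or $\psi$ is ramified, $\delta$ is not a unit, or $L$ is not self-dual. In this
section $v$ is a finite place, with ring of integers $\cO$, uniformizer $\varpi$ and
residue field of order $q$. Implied constants depend only on $v$, and \emph{they are
equal to $1$ for $v\notin\Sigma$}. For a lattice $\Lambda\subset V_v$, we write
$\Lambda^\perp$ for its dual with respect to $\psi(a[\,,])$. We refer to \cite{MVW}
for the models of $S_v$ used below. For $k\ge0$ put
$$K_v(k)=\{g\in G(F_v)\mid(g-1)L_v\subset\varpi^kL_v\}.$$
We define subspaces $S_v(k)\subset S_v^\sharp(k)$ of $K_v(k)$-fixed vectors, both
stable under $K_v(0)T_v^c$.

If $v$ is not split, both are the space of all $K_v(k)$-fixed vectors.

If $v$ is split, then $E_v=F_v\times F_v$. Accordingly $V_v=X\oplus X'$ and
$L_v=M\oplus M'$. We realize $S_v$ as $\cS(X)$, with
$$\rho(x+x')\vp(y)=\psi(a[y+x/2,x'])\vp(y+x)\qquad(x\in X,\ x'\in X').$$
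The group $G(F_v)=\mathrm{SL}(X)$ acts linearly. The group $T(F_v)=F_v^\times$ acts by
unitary dilations, twisted by a unitary character which does not depend on $a$. Let
$s_v\in T(F_v)$ correspond to $\varpi$. We let $S_v^\sharp(k)$ be the space of
functions on $M/\varpi^kM$. For $k\ge1$, $S_v(k)$ consists of those which vanish on
$\varpi M$, and $S_v(0)=S_v^\sharp(0)$ is spanned by $\one_M$.

Put $\ell=k$, except when $v\notin\Sigma$ is inert. In that case let
$\ell\in\{k,k-1\}$ have the parity of $v(a)$.

\begin{prop}\label{prop:local}
If $v\notin\Sigma$ or $v$ is split, then $S_v(k)=0$ if and only if $\ell=-1$. For
every $v$ there is a bounded subset $\cF_v$ of a finite-dimensional subspace of
$\cS(V_v)$, independent of $a$ and $k$ and equal to $\{\one_{L_v}\}$ for
$v\notin\Sigma$, with the following properties. Assume $S_v(k)\ne0$, and let
$P,P^\sharp$ be the orthogonal projections onto $S_v(k),S_v^\sharp(k)$.

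\noindent
{\rm(i)} $\dim S_v^\sharp(k)\asymp q^{m\ell}$ and
$\dim S_v(k)\ge(1-q^{-m})\dim S_v^\sharp(k)$.

\noindent
{\rm(ii)} $\Phi_P$ is a sum of at most two terms, and of one term if $k=0$, of the
form
$$\pm Y^m\psi(bQ(x))\Phi^0(\lambda x),\qquad
\Phi^0\in\cF_v,\quad Y\ll q^k,\quad|\lambda|\asymp|a|_vY.$$

\noindent
{\rm(iii)} If $v$ is split and $k=0$, the symbol of $\omega(s_v^{\pm1})P$ is, up to a
scalar of modulus one, $q^{-m/2}\psi(bQ(x))\one_{L_v}(\lambda x)$ with
$|\lambda|\asymp|a|_v/q$.

\noindent
{\rm(iv)} If $\ell=k$, there is $\mu\in E_v^\times$ with $|\mu|\asymp q^k/|a|_v$ such
that $\tr(\rho(y)P^\sharp\rho(-y')P^\sharp)=0$ unless $y,y'\in\mu L_v$ and
$y-y'\in\varpi^k\mu L_v$.
\end{prop}
\begin{proof}
We shall deduce (iv) from the following consequence of the commutation relations.
\begin{itemize}
\item[$(*)$] If $\rho(\Lambda)$ acts by scalars on $S_v^\sharp(k)$ and
$\rho(\Lambda')$ preserves this space, then the trace in (iv) vanishes unless
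$y,y'\in\Lambda^\perp$ and $y-y'\in\Lambda'^\perp$.
\end{itemize}

\noindent
CASE I) $v$ is split. Let $M_2\subset M_1$ be multiples of $M$, and let
$M_i^*\subset X'$ be the dual of $M_i$ for $\psi(a[\,,])$. It is a multiple of $M'$.
The projection onto the functions on $M_1/M_2$ has the symbol
$$[M_1:M_2]\,\psi(a[x,x']/2)\one_{M_2}(x)\one_{M_1^*}(x').$$
If $M_2=\varpi M_1$, the two matrix coefficients of $\rho$ between the normalized
characteristic functions of $M_1$ and $M_2$ are
$$q^{-m/2}\psi(\pm a[x,x']/2)\one_{M_1}(x)\one_{M_2^*}(x').$$
Since $[x,x']$ is a constant multiple of $Q(x+x')$, this gives (ii) and (iii).
Assertion (i) is clear. For (iv) we apply $(*)$ with $\Lambda=\varpi^kM\oplus M^*$ and
$\Lambda'=\Lambda^\perp=\varpi^{-k}\Lambda$.

\medskip
In the remaining cases $V_v$ is spanned by isotropic vectors, because $m\ge3$. For
such a vector $y$ and $t\in F_v$, consider the transvection
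$u_y(t)x=x+t\delta(x,y)y$. In the mixed model attached to $y$, the elements of $S_v$
are vector-valued functions of $z\in E_v$, and
\begin{equation}\label{eq:mixed}
\rho(\lambda y)\ \text{acts by}\ \psi(a\tr(\ol\lambda z)),\qquad
\omega(u_y(t))\ \text{acts by}\ \psi(\pm atz\ol z),
\end{equation}
with a fixed sign. Thus invariance under $u_y(\varpi^k\cO)$ means that the support
lies in a certain ball, and this is equivalent to invariance under $\rho(\lambda y)$
for $\lambda$ in the dual ball.

\medskip\noindent
CASE II) $v\notin\Sigma$ is inert. Put $j=\lfloor(k-v(a))/2\rfloor$ and
$\Lambda=\varpi^jL_v$. Then $\ell=2j+v(a)$ and $\Lambda^\perp=\varpi^{-\ell}\Lambda$.
The lattice $L_v$ is spanned by its primitive isotropic vectors $y$, and
$u_y(\varpi^k\cO)\subset K_v(k)$ for these. By \eqref{eq:mixed}, the space $S_v(k)$ is
fixed by $\rho(\lambda y)$ for $\lambda\in\varpi^j\cO_{E_v}$. If $\ell=-1$, two of
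these operators have a non-trivial scalar commutator, so $S_v(k)=0$.

Let $\ell\ge0$. Then $S_v(k)$ lies in the space $S_v^\Lambda$ of
$\rho(\Lambda)$-fixed vectors. The latter has dimension $q^{m\ell}$ and is irreducible
under $\rho(\Lambda^\perp)$. The group $K_v(k)$ acts trivially on
$\Lambda^\perp/\Lambda$ and $v$ is odd, so $K_v(k)$ acts on $S_v^\Lambda$ by a
character. This character is invariant under conjugation by $K_v(0)$. It is trivial,
because $\SU_m(\mathbb{F}_q)$ is perfect and has no coinvariants on its Lie algebra.
Hence $S_v(k)=S_v^\Lambda$ and $\Phi_P=q^{m\ell}\one_\Lambda$. This gives (i) and
(ii), and (iv) follows from $(*)$ with $\Lambda'=\Lambda^\perp$.

\medskip\noindent
CASE III) $v\in\Sigma$ is not split. After a dilation we may assume that $a$ is one
of two fixed representatives of $F_v^\times$ modulo norms. Choose a basis of isotropic
vectors $y$ so small that $u_y(\varpi^k\cO)\subset K_v(k)$ for all $k$, and let $M$ be
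the $\cO_{E_v}$-lattice which it spans. Choose $c'$ such that
$(g-1)M\subset\varpi^{k-c'}M$ for all $k$ and all $g\in K_v(k)$. Put
$$i=\lfloor k/2\rfloor,\qquad\Lambda=\varpi^{i+c}M,\qquad
\Lambda'=\varpi^{c'-k}\Lambda.$$
If $c$ is large enough, independently of $k$, then $\psi(a[x,x']/2)=1$ for
$x\in\Lambda+\Lambda'$ and $x'\in\Lambda$, and $\rho(\Lambda)$ fixes $S_v(k)$ by
\eqref{eq:mixed}. In particular $D=\dim S_v(k)$ is finite. For $x\in\Lambda'$,
$g\in K_v(k)$ and $\vp\in S_v(k)$ we have $gx-x\in\Lambda$, and hence
$$\omega(g)\rho(x)\vp=\rho(gx)\vp=\rho(x)\vp.$$
So $\rho(\Lambda')$ preserves $S_v(k)$, and $(*)$ gives (iv).

It also follows that $\Phi_P$ is supported on $\Lambda'^\perp$, and that
$\Phi_P(x+x')=\psi(-a[x,x']/2)\Phi_P(x)$ for $x'\in\Lambda$. Therefore there are
lattices $M_2\subset M_1$, independent of $k$, such that
$$\Phi_P(x)=D\,\Phi^0(\varpi^{-i}x),$$
where $\Phi^0$ is a function on $M_1/M_2$ with $|\Phi^0|\le\Phi^0(0)=1$. The identity
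$\|\Phi_P\|^2_{L^2}=D$ now gives $D\asymp q^{2mi}\asymp q^{mk}$. This proves (i) and
(ii).
\end{proof}

\section{Construction of one-forms and their kernel.}
Let $k_v$ be the exponent of $v$ in $\n$ and put $K(\n)=\prod_vK_v(k_v)$. By strong
approximation, a form $\alpha\in\Omega(\n)$ gives $n$ right $K(\n)$-invariant
functions $\alpha_j$ on $[G]$. For $g\in G(F_{v_0})$ they are the coefficients of
$g^*\alpha$ at $0$ in the basis $dz_j$.

We recall the archimedean theory (\cite[Chapter VIII]{BW}, \cite[Appendix D]{Liu}).
After changing the sign of $\delta$ if necessary, the $K_\infty$-type of the
$(1,0)$-forms occurs in $S_\infty$ if and only if $a$ is positive at $v_0$. It then
occurs once. It has an orthonormal basis $\vp_1,\dots,\vp_n$ of lowest weight vectors,
which in the Fock model are linear at $v_0$ and constant at the other real places. The
group $T(F_\infty)$ acts on the $\vp_j$ by a character $\chi_a$, and $\chi_a$
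determines the signs of $a$. We let $\cA$ be a set of representatives of the classes
in $F^\times/N_{E/F}(E^\times)$ which are positive at $v_0$.

For $a\in\cA$ and $\vp$ in the finite part $S_f$ of $S$, the functions
$$\theta(\vp)_j(g)=\Theta(\omega(g)(\vp_j\otimes\vp))$$
define a holomorphic one-form $\theta(\vp)$. The matrix
$\langle\omega(g)\vp_i,\omega(g')\vp_j\rangle$ defines an invariant kernel on
$\B\times\B$, holomorphic in the first variable and antiholomorphic in the second. It
agrees with $\kappa_\B$ at $(0,0)$, hence on the diagonal, hence everywhere.

Let $\Omega_a(\n)\subset\Omega(\n)$ be the image under $\theta$ of the $K(\n)$-fixed
vectors in $S_f$, and let $d_a$ be its dimension. Put $S(\n)=\otimes_vS_v(k_v)$ and
$D_a=\dim S(\n)$. In what follows $\nu$ runs over the characters of $[T]$ which extend
$\chi_a$. Let $S[\nu]$ be the $\nu$-eigenspace of $T^c$ in $S(\n)$, and put
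$$\theta_\nu(\vp)_j(g)=\int_{[T]}\theta(\vp)_j(gt)\nu(t)^{-1}dt.$$
For a split place $v$, let $\alpha_v$ be the number of modulus one such that
$\nu(s_v)^{-1}\langle\omega(s_v)\one_M,\one_M\rangle$ is a positive multiple of
$\alpha_v$. Put
$$Z(\nu)=\prod_v\sum_{j\in\Z}\alpha_v^jq_v^{-m|j|/2}
=\prod_v\frac{1-q_v^{-m}}{|1-\alpha_vq_v^{-m/2}|^2},$$
where $v$ runs over the split places not dividing $\n$. Since $m\ge3$ we have
$Z(\nu)\asymp1$. Expanding the inverse of the product, we obtain
\begin{equation}\label{eq:Zinv}
Z(\nu)^{-1}=\sum_sc(s)\nu(s),\qquad c(s)\ll\|s\|^{-m/2}.
\end{equation}
Here $s$ runs over the finite products $\prod s_v^{e_v}$ over the same places with
$e_v\in\{0,\pm1\}$, we have put $\|s\|=\prod q_v^{|e_v|}$, and $c(s)$ does not depend
on $\nu$. Let $c_T$ be the volume of $T(F_\infty)T^c$ in $T(\A)$.

\begin{lemma}\label{lem:norm}
The space $\Omega_a(\n)$ is the orthogonal sum of the spaces $\theta_\nu(S[\nu])$, and
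$\|\theta_\nu(\vp)\|^2=nc_TZ(\nu)\|\vp\|^2$ for $\vp\in S[\nu]$.
\end{lemma}
\begin{proof}
The form $\theta(\vp)$ is the finite sum of the $\theta_\nu(\vp)$, and each of these
is a linear combination of forms $\theta(\omega(t)\vp)$ with $t\in T(\A_f)$. At a
split place, the $K_v(k)$-fixed vectors are spanned by the dilates of $S_v(k)$ and of
$\one_M$. For $k\ge1$, the vector $\one_M$ has the same image in the
$\nu_v$-coinvariants as a multiple of $\one_M-\one_{\varpi M}\in S_v(k)$, because
$\nu_v$ is unitary. So the spaces $\theta_\nu(S[\nu])$ span $\Omega_a(\n)$.

By \eqref{eq:poisson}, \eqref{eq:eis} and Lemma \ref{lem:SW}, they are mutually
orthogonal, and
$$\int_{[G]}|\theta_\nu(\vp)_j|^2dg=\int_{T(\A)}
\langle\omega(t)(\vp_j\otimes\vp),\vp_j\otimes\vp\rangle\nu(t)^{-1}dt.$$
At a split place dividing $\n$, the dilates of $S_v(k_v)$ by non-units are orthogonal
to $S_v(k_v)$. The other split places contribute $Z(\nu)$, and $T(F_v)$ is compact at
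the remaining places. So the integral is $c_TZ(\nu)\|\vp\|^2$.
\end{proof}

\begin{prop}\label{prop:kernel}
Assume $D_a\ne0$, and let $\kappa_a$ be the kernel of $\Omega_a(\n)$, defined in the
same way as $\kappa_\n$. The following estimates hold uniformly in $a$ and $\n$, and
uniformly on compact subsets of $\B\times\B$.

\noindent
{\rm(i)} $d_a=c_0D_a+O(N^\ep)$, where $c_0>0$ depends only on $E$.

\noindent
{\rm(ii)} $n\kappa_a=d_a\kappa_\B+O(N^{1+\ep})$.

\noindent
{\rm(iii)} $\sum_\vp\theta(\vp)\otimes\ol{\theta(\vp)}=d'_a\kappa_\B+O(N^{1+\ep})$
with $d'_a\asymp d_a$, where $\vp$ runs over an orthonormal basis of $S(\n)$.
\end{prop}
\begin{proof}
Let $g,g'$ lie in a compact subset of $G(F_{v_0})$. Put
\begin{equation}\label{eq:Ainf}
A_\infty=\langle\,\cdot\,,\omega(g')\vp_j\rangle\,\omega(g)\vp_i
\end{equation}
and $A=A_\infty\otimes P$, where $P$ is the projection onto $S(\n)$. The symbol of
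$A_\infty$ is obtained from an element of a bounded set by the dilations
$|a|_v^{1/2}$ at the real places. We apply Proposition \ref{prop:local}-(ii), (iii)
and the product formula for $a$. For $s$ as in \eqref{eq:Zinv}, we find that
$\Phi_{\omega(s)A}$ is a sum of $O(N^\ep)$ terms
\begin{equation}\label{eq:terms}
O(Y^{m/2})\,\sigma(b,\lambda)\Phi^0,\qquad Y\ll N,\quad|\lambda|\asymp Y/\|s\|,
\end{equation}
with $\Phi^0$ in a bounded set which does not depend on $a$, $\n$ or $s$.

A character of $T(F_\infty)T^c$ extends to $[T]$ if and only if it is trivial on the
group of roots of unity of $E$, and the number of extensions is then constant. By
Lemma \ref{lem:norm}, it follows that $d_a=c_0\sum_\gamma\tr(\omega(\gamma)A)$, where
$\gamma$ runs over these roots of unity and we take $g=g'$, $i=j$. The term $\gamma=1$
is $D_a$. By \eqref{eq:terms} with $s=1$ we have $\|\Phi_A\|_{L^1}\ll N^\ep$. So (i)
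follows from \eqref{eq:eis}.

For $s,t\in T(\A)$ the symbol of $\omega(st)A\omega(t)^{-1}$ is
$\Phi_{\omega(s)A}(t^{-1}x)$. By \eqref{eq:eis} we can write
$$\Theta(\omega(st)A\omega(t)^{-1})=f_0(s)+e(s,t),\qquad
f_0(s)=\sum_{\gamma\in T(F)}\tr(\omega(\gamma s)A),$$
where $e(s,t)$ is the value of $\Delta$ on this symbol. Since $|t|=1$, Lemma
\ref{lem:Delta} and \eqref{eq:terms} give, for $s$ as in \eqref{eq:Zinv},
\begin{equation}\label{eq:err}
e(s,t)\ll N^\ep\min\big(N^{m/2},\,N\|s\|^{m/2-1}\big).
\end{equation}
Put $f_1(s)=\int_{[T]}e(s,t)dt$. Both $f_0$ and $f_1$ are finite linear combinations
of the characters $\nu$. As in the proof of Lemma \ref{lem:norm}, the Fourier
coefficients of $f_0$ are
$$\widehat f_0(\nu)=c_TZ(\nu)\dim S[\nu]\cdot
\langle\omega(g)\vp_i,\omega(g')\vp_j\rangle.$$
The $(i,j)$ entry of the left hand side of (iii) is $\Theta(A)=f_0(1)+e(1,1)$. So
(iii) holds with $d_a'=c_T\sum_\nu Z(\nu)\dim S[\nu]$.

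Next, summing over an orthonormal basis of $S(\n)$, we have
$$\sum_\vp\theta_\nu(\vp)_i(g)\,\ol{\theta_\nu(\vp)_j(g')}
=\widehat f_0(\nu)+\widehat f_1(\nu).$$
By Lemma \ref{lem:norm} and \eqref{eq:Zinv}, the $(i,j)$ entry of $n\kappa_a$ is
therefore
$$\sum_\nu\frac{\widehat f_0(\nu)+\widehat f_1(\nu)}{c_TZ(\nu)}
=d_a\langle\omega(g)\vp_i,\omega(g')\vp_j\rangle+\frac1{c_T}\sum_sc(s)f_1(s).$$
We have $\min(x^{m/2},x)\le x^{1+\ep}$ for $x>0$ and $\ep\le1/2$. Hence by
\eqref{eq:err} the last sum is
$\ll N^\ep\sum_s(N/\|s\|)^{1+\ep}\ll N^{1+2\ep}$. This proves (ii).
\end{proof}

We say that $a\in\cA$ is \emph{adapted} to $\n$ if $D_a\ne0$ and
$v(a)\equiv k_v\bmod2$ at all inert $v\notin\Sigma$. By Propositions
\ref{prop:local}-(i) and \ref{prop:kernel}-(i), an adapted $a$ satisfies
\begin{equation}\label{eq:adapted}
d_a\asymp D_a\asymp N^m\qquad\text{for large }N.
\end{equation}

\begin{lemma}\label{lem:adapted}
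If $D_a\ne0$ for some $a\in\cA$, then some element of $\cA$ is adapted to $\n$. This
is the case for all $\n$ divisible by a suitable ideal $\n_0$.
\end{lemma}
\begin{proof}
We keep the local classes of $a$ at $v_0$ and at the places of $\Sigma$, and we
prescribe the required parities at the other inert places. By class field theory, the
only obstruction to finding a global element with given local classes is the product
formula for the norm residue symbols. We meet it by choosing the sign at a real place
different from $v_0$. For the second assertion, fix $a\in\cA$ and take $\n_0$ such
that $K(\n_0)$ fixes a non-zero vector of $S_f$.
\end{proof}

The next two statements are needed only for Theorem \ref{thm:kernel}.

\begin{prop}[{\cite[Section 7]{BMM}, \cite[Proposition 4.13 and its proof]{Liu}}]
\label{prop:span}
We have $\Omega(\n)=\sum_{a\in\cA}\Omega_a(\n)$.
\end{prop}

The quoted result says that an automorphic representation of $\U(V)(\A)$ which
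contributes to $H^{1,0}$ is, up to a character of the determinant, the theta lift of a
character of the unitary group of a line. To obtain the form above, we realize a
congruence cover of $X(\n)$ as a component of a Shimura variety of $\U(V)$, extend a
given form by zero, and restrict the resulting theta lifts to $G(\A)$. The lines
correspond to the classes of $a$, and the $K_\infty$-type forces the archimedean
vectors to be the $\vp_j$. It remains to average over $K(\n)$.

\begin{lemma}\label{lem:orth}
The spaces $\Omega_a(\n)$, $a\in\cA$, are mutually orthogonal.
\end{lemma}
\begin{proof}
Otherwise, for some $a\ne a'$ and some $\nu,\nu'$, the admissible unitary
$G(\A_f)$-modules $\theta_\nu(S_{a,f})$ and $\theta_{\nu'}(S_{a',f})$ have a common
irreducible constituent $\pi$. At almost all split places, $\pi_v$ is a quotient of
the unramified representation of $\mathrm{SL}(X)$ on homogeneous functions. Its Satake
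parameter is the class in $\mathrm{PGL}_m(\mathbb{C})$ of
$$(q_v^{(m-2)/2},q_v^{(m-4)/2},\dots,q_v^{-(m-2)/2},\alpha_v^{\pm1}),$$
with a fixed sign. This class determines $\alpha_v$, because $m\ge3$ and
$|\alpha_v|=1$. So the Hecke character $z\mapsto(\nu/\nu')(z/\ol z)$ of $E$ is trivial
on a set of primes of density one, and $\nu=\nu'$. In particular $\chi_a=\chi_{a'}$,
and $a/a'$ is totally positive.

By the Hasse norm theorem, there is then a non-split finite place $v$ at which $a/a'$
is not a norm. By \eqref{eq:mixed}, the character $t\mapsto\psi(\pm bt)$ of
$u_y(F_v)$, with $b\ne0$, can be a quotient of $\pi$ only if both $b/a$ and $b/a'$ are
norms at $v$. Thus no non-trivial character is a quotient, and $u_y(F_v)$ acts
trivially on $\pi$. These transvection groups generate $G(F_v)$. By strong
approximation the coefficients of the forms in $\pi$ are constant on $[G]$, so these
forms vanish. This is a contradiction.
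\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel} and Corollary \ref{cor:curv}]
If $D_a\ne0$, then $v(a)$ is even at the inert places $v\notin\Sigma$ which do not
divide $\n$. So $a$ is determined by its local classes at the real places, at
$\Sigma$, and at the places dividing $\n$. There are $O(N^\ep)$ such $a$, and by
Proposition \ref{prop:local}-(i)
$$\sum_aD_a\ll N^m\prod_{v|\n}(1+q_v^{-m})\ll N^m.$$
By Proposition \ref{prop:span} and Lemma \ref{lem:orth}, we have $q(\n)=\sum_ad_a$ and
$\kappa_\n=\sum_a\kappa_a$. Hence $q(\n)\ll N^m$. If $q(\n)\ne0$, then Lemma
\ref{lem:adapted} and \eqref{eq:adapted} give $q(\n)\gg N^m$. Summing Proposition
\ref{prop:kernel}-(ii) over $a$, we get $n\kappa_\n=q(\n)\kappa_\B+O(N^{1+\ep})$. This
proves the theorem.

By Cauchy's estimates the same bound holds for all derivatives. The metric
$\kappa_\n(z,z)$ is invariant under $\Gamma(\cO_F)$, which has a compact fundamental
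domain. So the rescaled metrics converge uniformly on $\B$ in the $C^2$ topology, and
the corollary follows.
\end{proof}

\section{Wedge products of one-forms.}
In this section $N$ is large and $a$ is adapted to $\n$. Put
$S^\sharp=\otimes_vS_v^\sharp(k_v)$, and let $P^\sharp$ be the projection onto it. This
space has dimension $\asymp N^m$ and is stable under the compact group
$U=K(\cO_F)T^c$. We first bound the moments of the theta sums
$\Theta(A_\infty\otimes\omega(u)P^\sharp)$ for $u\in U$. We do so by dominating a sum
over a lattice by the heights of its sublattices, a device familiar from Eskin,
Margulis and Mozes \cite{EMM}.

Let $\VV$ be the space $V\oplus V$ with the Hermitian form $(y_1,y_2)-(y_1',y_2')$.
Let $\mu$ be the finite idele given by Proposition \ref{prop:local}-(iv). We define
$\cO_E$-lattices in $\VV$ by
$$\LL=\mu(L\oplus L),\qquad
\LL_u=\{(y,y')\in\LL\mid u^{-1}y\equiv y'\bmod\n\mu L\}.$$

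\begin{lemma}\label{lem:index}
For every totally isotropic subspace $J\subset\VV$ of dimension $r\ge1$ we have,
uniformly in $J$,
$$\int_U[J\cap\LL:J\cap\LL_u]^{-(2m-r)}du\ll N^{-r(2m-r)+\ep}.$$
\end{lemma}
\begin{proof}
The integral is a product over the places $v$ dividing $\n$. It suffices to bound each
factor by $Cq^{-kr(2m-r)}$, where $q=q_v$, $k=k_v$, and $C$ denotes a constant
independent of $v$, $k$ and $J$. We work locally, and we may assume $\mu=1$.

Let $\KK$ be the stabilizer of $\LL$ in $\U(\VV_v)$. Let $V^+$ and $V^-$ be the
diagonal and the antidiagonal of $\VV_v$. Then
$$\LL_u=(u,1)\LL_1,\qquad\LL_1=(\LL\cap V^+)+\varpi^k\LL.$$
The lattice $\LL_u$ determines $u$ modulo $\varpi^k$, and $U_v$ is open in
$\U(V_v)$, which has dimension $m^2$. So the $U_v$-orbit of $\LL_1$ has at least
$q^{km^2}/C$ elements. The variety of maximal isotropic subspaces of $\VV_v$ is smooth
of dimension $m^2$. So the $\KK$-orbit of $\LL_1$ has at most $Cq^{km^2}$ elements.
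For $v\notin\Sigma$ both constants depend only on $m$, by the formulas for the orders
of the finite classical groups. Hence the mean over $U_v$ is at most a constant times
$$\int_\KK[J\cap\LL:J\cap h\LL_1]^{-(2m-r)}dh.$$

Let $g$ be the similitude of $\VV_v$ which is $1$ on $V^+$ and $\varpi^k$ on $V^-$.
Assume first that $v\notin\Sigma$. Then $\LL_1=g\LL$. Let $R$ be the stabilizer of $J$
in the group of similitudes. Its modulus character is
$$\delta_R(x)=\big(|\det(x|_J)|\cdot|c(x)|_v^{-r}\big)^{2m-r},$$
where $c(x)$ is the similitude factor. Extend $\delta_R$ to a right $\KK$-invariant
function by the Iwasawa decomposition. If $hg\in x\KK$ with $x\in R$, the index in the
integral is $|\det(x|_J)|^{-1}$ and $|c(x)|_v=q^{-k}$. So the integral equals
$$q^{-kr(2m-r)}\int_\KK\delta_R(hg)\,dh=q^{-kr(2m-r)}.$$

Now let $v\in\Sigma$. Choose a lattice $\LL'$ which is the sum of a lattice in $V^+$
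and its dual in $V^-$. The computation above applies to $\LL'$, $g\LL'$ and the
stabilizer of $\LL'$. Replacing $\LL,\LL_1$ by $\LL',g\LL'$ changes the indices by
bounded factors. The two stabilizers are commensurable, so the mean of a non-negative
function over a $\KK$-orbit of isotropic subspaces is at most a constant times its
mean over all isotropic subspaces of that dimension. The bound follows.
\end{proof}

\begin{prop}\label{prop:moment}
Let $1\le p\le n$, and let $A_\infty$ be as in \eqref{eq:Ainf}, with $g,g'$ in a
compact set. Then
$$\int_U|\Theta(A_\infty\otimes\omega(u)P^\sharp)|^{2p}du\ll N^{mp+\ep}.$$
\end{prop}
\begin{proof}
Two applications of \eqref{eq:poisson} show that every operator $A$ satisfies
$$|\Theta(A)|^2=\sum_{y,y'\in V(F)}\tr(\rho(y)A\rho(-y')A^*).$$
For $A=A_\infty\otimes\omega(u)P^\sharp$, the finite part of this trace is
$\tr(\rho(u^{-1}y)P^\sharp\rho(-y')P^\sharp)$. It is at most $\dim S^\sharp$ in
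absolute value. By Proposition \ref{prop:local}-(iv), it vanishes unless
$(y,y')\in\LL_u$.

Fix a Euclidean norm on each archimedean completion of $\VV$. Let $\|\cdot\|_a$ be the
norm on $\VV\otimes\R$ obtained by multiplying the norm at $v$ by $|a|_v^{1/2}$. The
archimedean part of the trace decreases rapidly with $\|(y,y')\|_a$, uniformly in
$a,g,g'$. Fix a small $\eta>0$. A ball of radius $\eta/2$ contains no more lattice
points than the ball of radius $\eta$ about $0$. Hence
$$|\Theta(A)|^2\ll N^m\cdot\#\{Y\in\LL_u\mid\|Y\|_a\le\eta\}.$$

For $Y,Y'\in\LL_u$ we have $(Y,Y')\in\n\mu\ol\mu\,(L,L)$. By the estimate for $|\mu|$
in Proposition \ref{prop:local}-(iv), the number $a(Y,Y')$ thus lies in a fixed
fractional ideal of $E$. If $\|Y\|_a,\|Y'\|_a\le\eta$, all its conjugates are
$O(\eta^2)$, so it vanishes when $\eta$ is small. Therefore the vectors counted above
span a totally isotropic $E$-subspace $J$.

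Let $h_u(J)$ be the covolume of $J\cap\LL_u$ in $J\otimes\R$ for $\|\cdot\|_a$. If
$J\ne0$, this lattice contains a real basis of $J\otimes\R$ of bounded length, so the
count is $\ll h_u(J)^{-1}$. For $1\le r\le m$ put $\tau_r=2m-r+\ep$. Since $\tau_r>p$,
we obtain
\begin{equation}\label{eq:majorant}
|\Theta(A)|^{2p}\ll N^{mp}\Big(1+\sum_{r=1}^m\ \sum_{\dim J=r}h_u(J)^{-\tau_r}\Big),
\end{equation}
where $J$ now runs over all totally isotropic subspaces.

Let $h(J)$ be the covolume of $J\cap(L\oplus L)$ for the fixed norms. By the product
formula and the estimate for $|\mu|$,
$$h_u(J)\asymp N^{-r}h(J)\,[J\cap\LL:J\cap\LL_u].$$
Lemma \ref{lem:index} now gives
$\int_Uh_u(J)^{-\tau_r}du\ll N^{(r+1)\ep}h(J)^{-\tau_r}$. The series
$\sum_Jh(J)^{-\tau}$ is, up to bounded factors, the Eisenstein series of $\U(\VV)$
attached to $\delta_R^{\tau/(2m-r)}$. It converges for $\tau>2m-r$ by Godement's
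criterion \cite[II.1.5]{MW}. It remains to integrate \eqref{eq:majorant} over $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wedge}]
Take $\n_0$ of large norm as in Lemma \ref{lem:adapted}, and let $a$ be adapted to
$\n$. Consider the map
$$\textstyle\theta^{(p)}:\bigwedge^pS^\sharp\longrightarrow H^{p,0}(X(\n)),\qquad
\phi_1\wedge\dots\wedge\phi_p\longmapsto
\theta(\phi_1)\wedge\dots\wedge\theta(\phi_p),$$
and its Gram operator $W=\theta^{(p)*}\theta^{(p)}$. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{eq:rank}
\operatorname{rank}\theta^{(p)}\ge(\tr W)^2/\tr(W^2).
\end{equation}
For $g,g'\in\U(V)(\A)$ let $k(g,g')$ be the $n\times n$ matrix with entries
$\sum_\vp\theta(\vp)_i(g)\ol{\theta(\vp)_j(g')}$, where $\vp$ runs over an orthonormal
basis of $S^\sharp$. For $t\in T^c$, the Cauchy--Binet formula shows that the operator
$\theta^{(p)}\omega(t)\theta^{(p)*}$ has the kernel $\bigwedge^pk(gt,g')$ on
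$[G]\times[G]$.

Since $S^\sharp\supset S(\n)$, Proposition \ref{prop:kernel}-(iii) and
\eqref{eq:adapted} show that all eigenvalues of $k(g,g)$ are $\gg N^m$ for $g$ in a
fundamental domain of $\Gamma(\cO_F)$. As $k(g,g)$ is right $K(\cO_F)$-invariant, this
holds on all of $[G]$. Hence
$$\tr W=\int_{[G]}\tr{\textstyle\bigwedge^p}k(g,g)\,dg\gg N^{mp}.$$

By \eqref{eq:poisson}, the matrix entries of $W$ are values of the functional $I$ of
Lemma \ref{lem:SW}. So $W$ commutes with $\omega(t)$ for $t\in T^c$, and
$$\tr(W^2)=\tr(W\omega(t)W\omega(t)^{-1})
=\iint\|{\textstyle\bigwedge^p}k(gt,g')\|^2dg\,dg'.$$
We average this over $t$, and use the right invariance of $dg$ under $K(\cO_F)$. We get
$$\tr(W^2)\ll\iint\!\int_U\|k(gu,g')\|^{2p}du\,dg\,dg'.$$
The inner integral is right $K(\cO_F)$-invariant in $g$ and in $g'$, so we may take
$g,g'$ in a compact subset of $G(F_{v_0})$. The entries of $k(gu,g')$ are then the
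theta sums of Proposition \ref{prop:moment}. Thus $\tr(W^2)\ll N^{mp+\ep}$, and
\eqref{eq:rank} gives $\operatorname{rank}\theta^{(p)}\gg N^{mp-\ep}$.
\end{proof}

\section{A remark on non-congruence covers.}
For a Riemann surface, Kazhdan's theorem holds in every tower of finite Galois covers
whose groups have trivial intersection. We show that this is no longer true for
one-forms on ball quotients.

The Deligne--Mostow lattice with weights $(2,2,2,2,2)/5$ comes from a Hermitian form
over $\mathbb{Q}(\zeta_5)$, and its ball quotient has a forgetful map onto a
hyperbolic orbifold curve (see \cite{D}). Passing to a finite cover, we obtain a
surface $X=\Gamma\backslash\B$ and a fibration $f:X\to C$ without multiple fibers over
a curve of genus at least two. The kernel $\Pi$ of $f_*:\Gamma\to\pi_1(C)$ is finitely
generated.

Let $\Gamma_j$ be a decreasing sequence of normal subgroups of finite index in
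$\Gamma$ with trivial intersection. Put $\Gamma_j'=\Gamma_j\cap f_*^{-1}(\Delta_j)$,
where the $\Delta_j$ form a decreasing sequence of normal subgroups of finite index in
$\pi_1(C)$. Then
$$b_1(\Gamma_j')\le b_1(\Pi\cap\Gamma_j)+b_1(f_*\Gamma_j'),$$
and the first term does not depend on $\Delta_j$. We choose $\Delta_j$ so small that
the second term is at least $j$ times the first. Then the forms pulled back from the
corresponding cover of $C$ have codimension at most $q_j/j$ in the space of holomorphic
one-forms on $\Gamma_j'\backslash\B$, where $q_j$ is the dimension of this space.

The pulled-back forms vanish on the fibers of $f$. So the mean value of the rescaled
Albanese metric on the unit vectors tangent to the fibers is at most $2/j$. For the
complex hyperbolic metric this mean value is $1$. Hence the rescaled Albanese metrics
of the tower $\Gamma'_j\backslash\B$ do not converge to the complex hyperbolic metric.

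\end{document}
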